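\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\DeclareMathOperator{\Mir}{Mir}

\title{An asymptotic upper bound theorem for cubical spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 3$ we determine asymptotically the largest number of facets in a cubulation of the $d$-sphere with $n$ vertices. It is $(c_d+o(1))n^2$, where $c_3=1/24$, $c_4=1/72$ and $c_{d+2}=c_d/8$.

The best previous lower bound, due to Avvakumov and Hubard, was $\Omega(n^{5/4})$. We also show that the order of growth remains quadratic for shellable cubulations.
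\end{abstract}

\maketitle

\section{Introduction.}

The upper bound theorem \cite{stanley} gives the largest possible number of faces of a simplicial sphere with $n$ vertices. For cubical spheres even the order of growth of this number has been unknown. Throughout, a \emph{cube complex} is a finite complex of cubes in which any two cubes are disjoint or meet in a common face, and a \emph{cubulation} of a space is a cube complex homeomorphic to it. In a cubulated $d$-manifold, faces of dimension $d$ and $d-1$ are called \emph{facets} and \emph{ridges}, and $f_i$ is the number of $i$-faces.

Adin \cite{adin} introduced cubical $h$-vectors, and the cubical lower bound conjecture was recently proved by Folkerts \cite{folkerts}. On the upper bound side, Kalai conjectured \cite[Conjecture 4.2]{bbc} that the extremal examples are the neighbourly cubical spheres. These were constructed by Babson, Billera and Chan \cite{bbc}, and as polytopes by Joswig and Ziegler \cite{jz}, who also found a small counterexample to the conjecture. Neighbourly cubical spheres have $n(\log n)^{O(1)}$ facets. Avvakumov and Hubard \cite{ah} constructed cubulations of $S^d$, $d\geq3$, with $\Omega(n^{5/4})$ facets, which to our knowledge is the best bound so far. They observed the upper bounds $n(n-1)/2^d$ in general and $n^2/24$ for $d=3$, and raised the problem of a subquadratic upper bound, possibly under the assumption of shellability or convexity.

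We show that there is no subquadratic bound for spheres, and we find the leading constant in every dimension. Put
\[
c_d=\frac{1}{3\cdot 8^{m}}\quad\text{if } d=2m+1,\qquad\qquad c_d=\frac{1}{9\cdot 8^{m-1}}\quad\text{if } d=2m.
\]

\begin{theorem}
\label{theorem:main}
Let $d\geq 3$. Every cubulation of $S^d$ with $n$ vertices has at most $c_dn^2+1$ facets. As $n\to\infty$, there are PL cubulations of $S^d$ with at most $n$ vertices and at least $(c_d-o(1))n^2$ facets.
\end{theorem}

The construction begins with a \emph{layer}: a sphere containing the product of a long path and a fixed cubical $(d-1)$-manifold, Lemma~\ref{lemma:mirror}. Products with a long path are also the source of facets in \cite{ah}, and earlier in \cite{ekz}. The new step is to glue many layers along rows of cubes, each one sheared with respect to the previous one, so that they reuse the same vertices. We then wrap these stacks of layers around a common vertex set, using Wilson's method of cyclotomic classes \cite{wilson}, in such a way that almost every pair of vertices lies in a common cube. The gluings create handles, which Lemma~\ref{lemma:zip} cancels at a negligible cost in vertices.

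The upper bound refines the count of diagonals in \cite{ah}. A \emph{diagonal} of a face of positive dimension is a pair of its antipodal vertices. The same notion gives a convenient test. Suppose that cubes are glued along faces and no two vertices of one cube are identified. Then
\begin{equation}
\label{eq:test}
\text{the result is a cube complex if and only if no two faces share a diagonal.}
\end{equation}
Necessity is clear. Conversely, if no two faces share a diagonal, then the set of common vertices of two cubes contains, along with any two vertices, all vertices of the face they span. Such a set, if nonempty, is the vertex set of a face, and this face is the intersection of the two cubes.

Let $I=[0,1]$, and subdivide longer intervals at the integers. A \emph{row} is a subcomplex isomorphic to $I^{d-1}\times[0,l]$, $l\geq1$; its \emph{ends} are $I^{d-1}\times\{0\}$ and $I^{d-1}\times\{l\}$. To \emph{zip} two disjoint rows along an isomorphism is to delete their interiors and identify their boundaries. If the rows lie in two different PL spheres, this is a connected sum and produces a PL sphere. For even $r\geq4$, let $Q_r$ be the disk obtained by cutting an $r$-gon into a fan of squares by chords from one vertex and surrounding it with a collar of $r$ squares. If a face of $Q_r$ is not contained in $\partial Q_r$, then each of its diagonals contains an interior vertex.

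The following proposition shows the shearing in its simplest form and settles the order of growth for shellable spheres. We do not determine the leading constant for shellable spheres, and the convex case remains open.

\begin{proposition}
\label{warm-up}
For every $d\geq3$ there is $b_d>0$ such that for every $n\geq 2^{d+1}$ some shellable cubulation of $S^d$ has at most $n$ vertices and at least $b_dn^2$ facets.
\end{proposition}

\begin{proof}
Let $s_t\in\{1,\dots,d\}$ be congruent to $t$ modulo $d$, and put $r_t=4\cdot3^{s_t}$, $l_0=1$, $l_{t+1}=l_t+r_t$. The sphere $Z_t=\partial(I^d\times[0,l_t])$ consists of a bottom lid, a top lid, and two \emph{rails} $\{x_s=0\}\times[0,l_t]$ and $\{x_s=1\}\times[0,l_t]$ in each direction $s$. Let $\sigma(0)=0\in\Z^d$, and obtain $\sigma(t+1)$ from $\sigma(t)$ by adding $r_t$ to the coordinate $s_t$. Give the vertex $(\lambda,j)$ of $Z_t$ the name $(\lambda,j-\langle\sigma(t),\lambda\rangle)$. All names used in $Z_t$ are used in $Z_{t+1}$: one rail in direction $s_t$ is extended by $r_t$ cubes at the bottom, and the other by $r_t$ cubes at the top.

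Let $R_t\subset Z_t$ be the row formed by the two rails in direction $s_t$ and a lid, the bottom one for even $t$ and the top one for odd $t$. Let $R'_t\subset Z_{t+1}$ be the row whose ends have the same names and which passes through the corresponding lid. It differs from $R_t$ only in having $r_t+1$ cubes in place of the lid. Take $Q=Q_{r_t+2}$ and a boundary edge $a$ of $Q$. Zip the lid of $R_t$ to the facet $a\times I^{d-1}$ of the sphere $\partial(Q\times I^{d-1})$, so that in $R_t$ the lid is replaced by the other $r_t+1$ cubes of $\partial Q\times I^{d-1}$. Then zip this row to $R'_t$, identifying equal names. The rows $R'_{t-1}$ and $R_t$ have no common facet, so we can join $Z_0,\dots,Z_T$ in this way. We get a sphere with $O(T)$ vertices. In each $Z_t$ at least $2(d-2)$ rails survive, so there are $\Omega(T^2)$ facets.

We check \eqref{eq:test}. A face of $\partial(Q\times I^{d-1})$ either lies in $\partial Q\times I^{d-1}$, and then is a face of $Z_t$ or $Z_{t+1}$, or has in each diagonal a vertex that occurs nowhere else. A diagonal $\{(\lambda,y),(\lambda',y')\}$ in $Z_t$ satisfies $|y-y'+\langle\sigma(t),\lambda-\lambda'\rangle|\leq1$. If it also occurs in $Z_{t'}$ with $t'>t$, then $\sum_s(\lambda_s-\lambda'_s)3^sn_s=0$, where $n_s$ counts the indices $t\leq i<t'$ with $s_i=s$. The numbers $n_s$ differ by at most one, so a last nonzero term would outweigh the others. Hence all terms vanish. The face therefore lies in a zipped rail at every intermediate step, and its two copies have been identified or deleted.

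For the shelling, start with the row $R'_{-1}\subset Z_0$ formed by the top lid and the rails in direction $s_{-1}$, listed from end to end. For $t=0,\dots,T$ list what remains of the rails of $Z_t$ in direction $s_{t-1}$, and then the rails in the directions other than $s_{t-1},s_t$. Take the rails one at a time, always moving away from the lid of $R'_{t-1}$. If $t<T$, continue with the cubes of $Q\times\partial I^{d-1}$, one square of $Q$ at a time: first the collar square on $a$, then the fan, spreading out from that square, then the rest of the collar in cyclic order. Finish with $R_T$, from end to end. Every facet except the first and the last meets its predecessors in a union of ridges which includes some ridge but not the opposite one. Such a union is an initial segment of a shelling of the boundary of a cube, so this order is a shelling.
\end{proof}

\section{Proof of the main result.}

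\subsection{Proof of the upper bound in Theorem~\ref{theorem:main}.}

The link of a vertex in a cubulation of $S^d$ is a simplicial homology $(d-1)$-sphere. Its $h$-vector is therefore nonnegative and symmetric \cite{klee,stanley}. Let $H_i$ be the sum of $h_i$ over all vertex links; this is Adin's short cubical $h$-vector \cite{adin}. Then $H_i=H_{d-i}\geq0$ and
\[
\sum_{j=0}^d 2^jf_jx^j=\sum_{i=0}^d H_ix^i(1+x)^{d-i}.
\]
The leading coefficients give $\sum H_i=2^df_d$. A $j$-face has $2^j$ ordered pairs of antipodal vertices, and no pair belongs to two faces. So $x=1$ gives
\[
n^2\geq\sum_i w_iH_i,\qquad\text{where } w_i=\tfrac12(2^i+2^{d-i}).
\]
If $d=2m+1$, then $w_i\geq3\cdot2^{m-1}$, and $n^2\geq3\cdot8^mf_d$. If $d=2m$, then $w_i\geq2^{m-3}(9-(-1)^{i-m})$, while $x=-1/2$ and Euler's formula give $\sum(-1)^iH_i=2^{d+1}$. Hence $n^2\geq8^{m-1}(9f_d-2)$. In both cases $f_d\leq c_dn^2+1$.

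\subsection{Required lemmas.}

For a simplicial complex $\Delta$ on $\{1,\dots,k\}$, the \emph{mirror complex} $\Mir(\Delta)$ consists of the faces of $I^k$ whose set of free coordinates belongs to $\Delta$. All its vertex links are isomorphic to $\Delta$. The first lemma is the mirroring and fissuring construction of \cite[Theorem 3.1]{bbc}; see also \cite[Section 2]{js}. We recall the argument.

\begin{lemma}
\label{lemma:mirror}
Let $\Delta$ be the boundary of a simplicial $(d-1)$-polytope and $K=\Mir(\Delta)$. Some PL cubulation of $S^d$ is the union of two subcomplexes $K^-,K^+$ which are PL $d$-manifolds with $\partial K^-=\partial K^+=K^-\cap K^+=K$.
\end{lemma}

\begin{proof}
Put the vertices in general position and add them one at a time. For a simplex, $K=\partial I^d\subset\partial I^{d+1}$. When a vertex $v$ is added, $\Delta$ is replaced by $\Delta'\cup(\partial\Delta'*v)$, where $\Delta'$ is the ball formed by the facets not visible from $v$. The new mirror complex is $\partial(\Mir(\Delta')\times I)$. Cut the old sphere along $K$ and insert $K\times[0,3]$. The result is a sphere, and it is a cube complex because it is a subcomplex of the product of the old sphere with $[0,3]$. The submanifold $\Mir(\Delta')\times[1,2]$ and the closure of its complement are the required two parts.
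\end{proof}

The next statement is a standard consequence of Weil's bound on character sums; see \cite[Theorem 2.2]{bp}.

\begin{lemma}
\label{lemma:weil}
Fix $g$ and $r$. Let $p\equiv1\pmod g$ be prime, let $b_1,\dots,b_r\in\F_p$ be distinct, and let $V_1,\dots,V_r$ be cosets of the subgroup of index $g$ in $\F_p^*$. The number of $x\in\F_p$ with $x-b_i\in V_i$ for all $i$ is $p/g^r+O_{g,r}(\sqrt p)$.
\end{lemma}

A \emph{gallery} is a sequence of facets in which consecutive ones share a ridge. The graph of a cubulated sphere is bipartite, so its vertices can be properly coloured in two colours. The last lemma is proved in Section~\ref{section:zip}.

\begin{lemma}
\label{lemma:zip}
For $d\geq3$ there is a constant $C=C(d)$ with the following property. Let $X_0$ be a disjoint union of oriented, properly $2$-coloured PL cubulations of $S^d$. Let $R_1,R'_1,\dots,R_J,R'_J$ be rows in $X_0$, no two of which share a facet. Let $X_j$ be obtained from $X_{j-1}$ by zipping $R_j$ to $R'_j$ along an isomorphism that preserves colours and reverses orientation. Assume that:
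\begin{itemize}
\item[(I)] $R_j$ and $R'_j$ are disjoint rows in $X_{j-1}$, and $X_J$ is a connected cube complex.
\item[(II)] Whenever $R_j$ and $R'_j$ lie in one component of $X_{j-1}$, we are given a gallery $\gamma_j$ in $X_{j-1}$, consisting of facets that survive in $X_J$, which joins the facet adjacent to an end of $R_j$ to the facet adjacent to the corresponding end of $R'_j$.
\end{itemize}
Let $\kappa(\phi)$ be the number of these galleries that contain the facet $\phi$. Then there is a PL cubulation of $S^d$ which contains all facets of $X_J$ with $\kappa=0$ and has at most
\[
f_0(X_J)+\sum_{\kappa(\phi)>0}C^{\kappa(\phi)}
\]
vertices.
\end{lemma}

\subsection{Proof of the lower bound in Theorem~\ref{theorem:main}.}

We choose five large parameters $k,A,L,p,\ell$, in this order, each one sufficiently large in terms of the previous ones. The constants in $O_d$ depend only on $d$, and those in $O_k$ only on $d$ and $k$. We write $O_*(1)$ for any quantity bounded independently of $\ell$.

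\medskip
{\bf The polytope.}
Take a cyclic $(d-1)$-polytope with many vertices. Stack a vertex on one of its facets, and continue stacking, each time on a facet containing all the vertices just added. After $d-1$ steps there is a facet $F_1$ consisting of new vertices only. Do the same over a second facet to obtain $F_2$, and let $F_3$ be a third facet of the cyclic polytope. Let $\Delta$ be the resulting boundary complex and $K=\Mir(\Delta)$. The facets $F_1,F_2,F_3$ are disjoint, and no edge joins $F_1$ to $F_2$.

Number the vertices $1,\dots,k$, starting with $F_1\cup F_2$ and continuing with their neighbours. Call a face \emph{special} if it meets $F_1\cup F_2$. All special faces lie in $\{1,\dots,4d\}$.

Let $f$ be the number of facets of $\Delta$, and $N$ the number of all its faces, including the empty one. Thus $f=\sum h_i$ and $N=\sum h_i2^{d-1-i}$. As $k\to\infty$, the middle one or two entries of the $h$-vector dominate. So $N/f$ tends to $2^m$ if $d=2m+1$, and to $3\cdot2^{m-2}$ if $d=2m$. In both cases
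\begin{equation}
\label{eq:ratio}
\frac{2^{1-d}f}{3N}\to c_d .
\end{equation}
By Euler's formula, the numbers of faces of even and of odd size differ by one.

A \emph{step} is a vector $\epsilon\in\{0,\pm1\}^k$ whose support is a nonempty face of $\Delta$. For a vector we denote by $|\cdot|$ the size of its support. Put $\nu(\epsilon)=\sum_s\epsilon_s3^s$, $B=3^{k+1}$ and $M=6\cdot B!$. The function $\nu$ is injective on $\{0,\pm1\}^k$, and $|\nu|<B/2$. The parameter $\ell$ will be a multiple of $M$.

\medskip
{\bf Layers and stacks.}
A \emph{layer} with levels $[a,b]$ is the sphere $K^-\cup(K\times[a-2,b+2])\cup K^+$ obtained from Lemma~\ref{lemma:mirror} by cutting along $K$ and inserting the product. The parts below level $a$ and above level $b$ are its \emph{caps}; they are connected manifolds. The vertices $(\lambda,j)$ with $\lambda\in\{0,1\}^k$ and $a\leq j\leq b$ are its \emph{main} vertices. For a facet $F$ of $\Delta$, an \emph{$F$-rail} is a row $\phi\times[a,b]$, where $\phi$ is a facet of $K$ with free coordinates $F$. The $2^{k-d+1}$ $F$-rails are disjoint and contain all main vertices.

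Each layer will have a \emph{slope} $\sigma\in(6\Z)^k$. The main vertex $(\lambda,j)$ gets the name $(\lambda,y)$, where $y=j+\langle\sigma,\lambda\rangle$ is its \emph{height}, and the colour $|\lambda|+y \bmod 2$. If two main vertices $(\lambda,y)$, $(\lambda',y')$ form a diagonal, then $\lambda-\lambda'$ is zero or a step, and
\begin{equation}
\label{eq:offset}
y-y'\in\langle\sigma,\lambda-\lambda'\rangle+\{0,\pm1\}.
\end{equation}
If the slopes of two layers agree on the coordinates in $F$, then the names on corresponding $F$-rails differ by a shift of levels. We can then zip the overlapping parts of these rails, identifying equal names. The unzipped parts of a zipped rail are its \emph{stubs}.

Define slopes $\sigma(t)$ by
\[
\sigma(t)_s=6\cdot3^s\cdot
\begin{cases}
2\lfloor t/2\rfloor,& s\in F_1,\\
2\lceil t/2\rceil,& s\in F_2,\\
t,&\text{otherwise.}
\end{cases}
\]
The slopes $\sigma(t)$ and $\sigma(t+1)$ agree on $F_1$ if $t$ is even and on $F_2$ if $t$ is odd. A \emph{stack} is a sequence of layers in which consecutive ones have opposite orientations and are zipped along all $F_1$-rails or all $F_2$-rails, alternately. We use two kinds of stacks.
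\begin{itemize}
\item A \emph{hub} has slopes $M\sigma(0),M\sigma(1),\dots$ and levels $[-1,\ell+M]$. The number of its layers, specified below, is $O_*(1)$.
\item A \emph{strip} has slopes $\sigma^*,\sigma(t_0),\sigma(t_0+1),\dots,\sigma(t_0+A\ell)$ and levels $[-T-1,pL\ell]$. Here $t_0=BA\ell$, the slope $\sigma^*$ is $\sigma(t_0-1)$ with the coordinates in $F_3$ replaced by zeros, and $T=O_k(A\ell)$ is the sum of the coordinates of the last slope.
\end{itemize}
Slopes are coordinatewise nondecreasing along a stack. So each name occurs in an interval of layers, and the main vertices of the stack are in bijection with the names.

We claim that stacks are cube complexes. Let $\epsilon$ be a step. The number $\langle\sigma(t+1)-\sigma(t),\epsilon\rangle$ is zero if the support of $\epsilon$ lies in the facet used for zipping at time $t$, and otherwise has the sign of $\nu(\epsilon)$. This is immediate if the support lies in $F_1$ or $F_2$. If it does not, its largest element $s$ is outside $F_1\cup F_2$, and $3^s>2\sum_{1\leq i<s}3^i$. The slope $\sigma^*$ has the same product with $\epsilon$ as $\sigma(t_0-1)$ unless the support meets $F_3$. In general, if $\epsilon'$ is $\epsilon$ with the coordinates in $F_3$ replaced by zeros, then
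\begin{equation}
\label{eq:size}
\langle\sigma^*,\epsilon\rangle=6\nu(\epsilon')t_0+O_k(1),\qquad
\langle\sigma(t),\epsilon\rangle=6\nu(\epsilon)t+O_k(1).
\end{equation}
For $\epsilon'\neq\epsilon$ and $t_0\leq t\leq t_0+A\ell$ these two numbers are different, since $|\nu(\epsilon)t-\nu(\epsilon')t_0|\geq t_0/2$.

It follows from \eqref{eq:offset} that a diagonal between main vertices occurs in two layers only if it is a vertical edge, or if the layers are consecutive and the face lies in the rows along which they are zipped. In either case the copies have been identified or deleted. Any other diagonal contains a vertex that belongs to one layer only. By \eqref{eq:test}, the claim follows.

\medskip
{\bf Blocks.}
For $0\leq u<pL$, the \emph{block} $u$ of a strip is the set of its main vertices with $u\ell\leq y<(u+1)\ell$. Only $O_k(A\ell)$ vertices of a strip lie outside the blocks, and no vertex of a cap lies in a block. In each $F_3$-rail of the first layer, the vertices of block $u$ span a row. We call these the \emph{rows of block $u$}. They are disjoint and contain all vertices of the block. Along a rail, the rows of consecutive blocks are separated by a single cube.

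We now describe the diagonals with both ends in blocks, using \eqref{eq:offset} and \eqref{eq:size}. Consider first a diagonal in a layer of slope $\sigma(t)$ with $\lambda-\lambda'=\epsilon$ and $\nu(\epsilon)>0$. If its ends $(\lambda,y)$ and $(\lambda',y')$ lie in blocks $u+\delta$ and $u$, then $\delta$ belongs to
\[
\mathcal J_\epsilon=\Z\cap[\,6\nu(\epsilon)BA-1,\ 6\nu(\epsilon)(B+1)A+1\,].
\]
These intervals are disjoint for different steps. Moreover $y-y'\in\mu_\epsilon\Z+\{0,\pm1\}$, where $\mu_\epsilon=6$ if the support of $\epsilon$ is special and $\mu_\epsilon=6\nu(\epsilon)$ otherwise.

The remaining diagonals, including all vertical edges, belong to the first layer. For them the distance between the two blocks is within $1$ of one of the numbers $6|\nu(\epsilon')|BA$, where $\epsilon'=0$ is allowed. We call these $O_k(1)$ distances \emph{exceptional} when they are positive. Distance $0$ occurs only for $\epsilon'=0$, that is, for faces of the rows of a block.

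All diagonals between main vertices have $|y-y'|<D\ell$, where $D=3B(B+1)A+1$. In particular, all the distances above are at most $D$.

\medskip
{\bf Bundles.}
Two given blocks carry only a small fraction of the possible diagonals. We prepare to superimpose many pairs of blocks without collisions.

The \emph{type} of a main vertex $(\lambda,y)$ is its class in the group $G=\Z_2^k\times\Z_M$. Let $\Gamma\subset G$ be the subgroup of pairs $(\tau,s)$ such that $3$ divides $s$ and $|\tau|+s$ is even. For $i\in\Z_2$ and a step $\epsilon$ with $\nu(\epsilon)>0$, define subsets of $G^2$ by
\begin{align*}
E_i&=\{((\lambda,y),(\lambda',y')):\ 3\mid y-y',\ \ |\lambda|+|\lambda'|+y-y'\equiv i \pmod 2\},\\
P_\epsilon&=\{((\lambda,y),(\lambda',y')):\ \lambda-\lambda'=\epsilon\text{ in }\Z^k,\ \ \mu_\epsilon\mid y-y'\}.
\end{align*}
The set $P_\epsilon$ is a coset of a subgroup of $G^2$, so its translates by $\Gamma^2$ are equal or disjoint. They lie in $E_{|\epsilon|}$, and they cover it. Indeed, given $((\alpha,x),(\alpha',x'))\in E_{|\epsilon|}$, take $\lambda-\lambda'=\epsilon$ and choose $y$ with $y\equiv x\pmod3$ and $y\equiv x+|\alpha|+|\lambda|\pmod 2$. Then the given element differs from $((\lambda,y),(\lambda',y))\in P_\epsilon$ by an element of $\Gamma^2$. The number of distinct translates is therefore
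\begin{equation}
\label{eq:translates}
\frac{|E_{|\epsilon|}|}{|P_\epsilon|}=\frac{4^kM^2/6}{2^{k-|\epsilon|}M^2/\mu_\epsilon}=2^{k+|\epsilon|}\,\frac{\mu_\epsilon}{6}.
\end{equation}

Choose a sequence $g_u\in\Gamma$ with period $L>2D$ such that, for each $1\leq\delta\leq D$, the pair $(g_{u+\delta},g_u)$ takes every value in $\Gamma^2$ equally often over a period. A de Bruijn sequence of order $D+1$ has this property, and we may take for $L$ any multiple of its length.

An \emph{arc} is a pair $(u,\delta)$, where $u\in\Z_L$ and $\delta$ is exceptional or lies in some $\mathcal J_\epsilon$. If $\delta\in\mathcal J_\epsilon$ is not exceptional, the \emph{pattern} of the arc is $P_\epsilon+(g_{u+\delta},g_u)$. For fixed $\delta$, every translate of $P_\epsilon$ occurs equally often. So these $L$ arcs can be split into \emph{bundles}, the patterns in each bundle forming a partition of $E_{|\epsilon|}$. A bundle is even or odd according to the parity of $|\epsilon|$.

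A nonempty face $S$ supports $2^{|S|-1}$ steps with $\nu>0$, and $|\mathcal J_\epsilon|=6\nu(\epsilon)A+3$. By \eqref{eq:translates}, $S$ gives at most $3AL/2^k+O_k(L)$ bundles if it is not special. The special faces together give $O_d(AL/2^k)$ bundles, since $\nu=O_d(1)$ for them. There are $O_k(L)$ arcs with exceptional $\delta$.

Distribute the arcs into \emph{classes} $1,\dots,e$, so that each class consists either of a single exceptional arc, or of at most one even and at most one odd bundle. Half of the faces of $\Delta$, up to one, have each parity. Allowing empty classes, we can thus arrange that
\begin{equation}
\label{eq:e}
\frac{3AL}{2^{k+1}}\,N\leq e\leq\frac{3AL}{2^{k+1}}\bigl(N+O_d(1)+O_k(1/A)\bigr).
\end{equation}

\medskip
{\bf Assigning blocks to hubs.}
Let $p\equiv2e+1\pmod{4e}$ be a large prime and $U\subset\F_p^*$ the subgroup of index $2e$. Its order is odd, so $-1\notin U$ and its cosets can be listed as $\pm U_1,\dots,\pm U_e$. We choose $a_u\in\F_p$, $u\in\Z$, with $a_{u+L}=a_u+1$, such that
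\[
a_{u+\delta}-a_u\in U_i\quad\text{whenever the arc $(u,\delta)$ is in class $i$,}
\]
and such that the $3L$ elements $a_u,a_u\pm1$ with $0\leq u<L$ are distinct. To do so, pick $a_0,\dots,a_{L-1}$ in turn. Since $L>2D$, each earlier $a_v$ imposes at most one coset condition on $a_u$, either on $a_u-a_v$ or on $a_u-(a_v+1)$. Lemma~\ref{lemma:weil} provides enough solutions. Note that any $D+1$ consecutive terms of the sequence are distinct.

Take one hub for every $x\in\F_p$ and one strip for every $z\in U$. Assign block $u$ of the strip $z$ to the hub $za_u$. This assignment has the following property.
\begin{itemize}
\item[$(*)$] Let $x\neq x'$, and let $(u_0,\delta)$ be an arc in class $i$. There is at most one pair of blocks $u+\delta$, $u$ of a strip, with $u\equiv u_0\pmod L$, that is assigned to the hubs $x$, $x'$ respectively. There is none unless $x-x'\in U_i$.
\end{itemize}
Indeed, $x-x'=z(a_{u_0+\delta}-a_{u_0})$ determines $z$, and then $x'=za_u$ determines $u$ modulo $pL$.

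Each hub receives $L|U|$ blocks. Give it $2L|U|$ layers, and reserve two consecutive layers for each block. Write $g_u=(\tau,s)$ with $0\leq s<M$. Zip the rows of block $u$ to rows in the $F_3$-rails of one of the two reserved layers, sending the vertex named $(\lambda,u\ell+j)$ to the vertex $(\lambda+\tau \bmod 2,\ j+s)$ of that layer, the second coordinate being the level. Since $K$ is connected, for one of the two layers all these maps reverse orientation, and we use that one. The maps preserve colours. They add $g_u$ to the types, because $\ell$ and the slopes of the hub are divisible by $M$.

Finally, take a PL cubulated sphere $\Sigma$ with $2p$ disjoint facets and $O_*(1)$ faces. In both caps of the first layer of each hub, choose a facet containing no main vertex, and zip these $2p$ facets to those of $\Sigma$. A cube has both colour-preserving and colour-reversing reflections, so these zips can be made to preserve colours and reverse orientation. Call the resulting connected complex $X$.

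\medskip
{\bf $X$ is a cube complex.}
The hubs together with $\Sigma$ form a cube complex, since no face of a hub meets two of the chosen facets. It remains to examine the diagonals of the strips. There are three kinds.

If both ends lie in one block, the face belongs to a row of that block. It has been deleted or identified with a face of the hub.

Suppose an end $v$ lies outside the blocks. Then $v$ is not identified with any other vertex of any stack. The block vertices that form a diagonal with $v$ all lie in the first $D$ blocks or all lie in the last $D$ blocks. These go injectively to distinct hubs, so the diagonals at $v$ remain distinct.

Suppose the ends lie in different blocks. Then they go to main vertices of different hubs. Assume that two such diagonals have the same image. By $(*)$, their arcs lie in one class, and their higher ends go to the same hub. If the arcs coincide, then by $(*)$ so do the pairs of blocks, and hence the diagonals. Otherwise the class consists of bundles, and the two arcs have disjoint patterns. Take the pair of types of the common image, and change its first height by at most $1$ to make it congruent to the second modulo $3$. The resulting element of $G^2$ lies in both patterns, a contradiction.

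In each case the two ends of a diagonal remain distinct. So $X$ is a cube complex by \eqref{eq:test}.

\medskip
{\bf Cancelling the handles.}
We apply Lemma~\ref{lemma:zip} to the disjoint union of all layers and $\Sigma$. We first assemble the stacks layer by layer, then attach the hubs to $\Sigma$, and then zip the blocks of each strip in increasing order. The rows along which a new layer, hub or block is attached are disjoint from one another and, until zipped, from their partners. So (I) holds. For (II) we use that a connected manifold of dimension at least $2$ stays connected by galleries when disjoint facets in its interior are removed. This applies to $\Sigma$ and to the caps.

\emph{Stacks.} When a layer is attached, the first zip joins different components. For any other rail, go down its lower stub, across the bottom cap and up the stub of the first rail. Then cross into the other layer and return in the same way. In a strip these galleries use $O_k(A\ell)$ facets, because the stubs have length $O_k(A\ell)$ at the first step and $O_k(1)$ afterwards.

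\emph{Hubs.} The first zip of a hub to $\Sigma$ joins different components. For the second, use the caps, $\Sigma$, and one $F$-rail of the first layer, where $F\neq F_1,F_2,F_3$.

\emph{Blocks.} The first row of block $0$ joins different components. For its other rows proceed as for stacks, using $O_k(A\ell)$ facets of the strip. Now let $W$ consist of the surviving facets of $\Sigma$, of the caps and stubs of the hubs, and of the single cubes separating the rows of consecutive blocks. Then $|W|=O_*(1)$. Within a hub, all bottom caps are joined through lower stubs and all top caps through upper stubs. Both groups are joined to $\Sigma$. Once block $u-1$ is zipped, the cube below a row of block $u$ is adjacent to an upper stub in a hub. So for $u\geq1$ the galleries can be chosen inside $W$.

We have $\kappa=O_*(1)$ on $W$. Outside $W$, the galleries use $O_k(A\ell)$ facets in each strip, with $\kappa=O_k(1)$, and at most $\ell+M+1$ facets in each hub, with $\kappa=1$.

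\medskip
{\bf Counting.}
Each hub has $2^k\ell+O_*(1)$ vertices, and each strip adds $O_k(A\ell)$ vertices outside its blocks. By \eqref{eq:e}, $|U|=O_k(p/(AL))$. So the sphere given by Lemma~\ref{lemma:zip} satisfies
\begin{align*}
f_0&\leq2^kp\ell+O_d(p\ell)+O_k(|U|A\ell)+O_*(1)\\
&\leq2^kp\ell\bigl(1+O_d(2^{-k})+O_k(1/L)\bigr)+O_*(1).
\end{align*}
In every layer of a strip except the first, the $F$-rails with $F\neq F_1,F_2$ are untouched. Hence, by \eqref{eq:e},
\[
f_d\geq\frac{p-1}{2e}\cdot A\ell\cdot(f-2)2^{k-d+1}\cdot pL\ell
\geq(2^kp\ell)^2\cdot\frac{p-1}{p}\cdot\frac{2^{1-d}(f-2)}{3\bigl(N+O_d(1)+O_k(1/A)\bigr)}.
\]
Given $\eta>0$, we can therefore use \eqref{eq:ratio} to fix $k,A,L,p$ so that, for all large multiples $\ell$ of $M$,
\[
f_0\leq(1+\eta)2^kp\ell\qquad\text{and}\qquad f_d\geq(1-\eta)c_d(2^kp\ell)^2.
\]
For large $n$, take the largest such $\ell$ with $(1+\eta)2^kp\ell\leq n$. Since $\eta$ is arbitrary, Theorem~\ref{theorem:main} follows. \qed

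\section{Proof of Lemma~\ref{lemma:zip}.}
\label{section:zip}

A zip within one component adds a handle, and $\gamma_j$ closes up to a loop running over this handle once. We cancel the handle by a surgery on the loop. First we explain how to perform one surgery.

Let $Y$ be an oriented, properly $2$-coloured PL cubulation of a closed $d$-manifold, and let $\gamma$ be a closed gallery in $Y$ with at least three facets, all distinct. In each facet, $\gamma$ enters through one ridge and leaves through another. The passage is \emph{straight} if these ridges are opposite. In any case a unique reflection of the cube exchanges them and so identifies the first with the second. The composition of these identifications along $\gamma$ is a symmetry of the initial ridge, the \emph{holonomy}. It preserves orientation because $Y$ is oriented.

To \emph{insert} a cubulated sphere in a facet of $Y$ is to zip this facet to a facet of the sphere. This replaces the facet by a ball with the same boundary. By \eqref{eq:test} the result is again a cube complex, and the colouring and orientation extend to it.

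\medskip
{\bf Straightening.}
Let $Q$ be the disk consisting of the six squares
\[
v_0v_1v_2v_3,\quad v_0v_1u_1u_0,\quad v_1v_2u_2u_1,\quad v_2v_3u_3u_2,\quad v_3v_0u_4u_3,\quad \omega=v_0u_4wu_0.
\]
The middle four squares form a straight gallery which leaves $\omega$ through the edge $v_0u_0$ and returns through the adjacent edge $v_0u_4$, carrying $v_0$ to itself. Let $\psi$ be a facet of $I^{d-1}$. Multiplying by $\psi$, we get a straight gallery in the sphere $\partial(Q\times I^{d-1})$ joining two adjacent ridges of the facet $\omega\times\psi$. It identifies them in the same way as the reflection does. Inserting this sphere along $\omega\times\psi$, we can replace any passage of $\gamma$ that is not straight by four straight ones, without changing the holonomy.

\medskip
{\bf Untwisting.}
Take a straight passage and insert $\partial[-1,1]^{d+1}$, with coordinates $x_0,\dots,x_d$, along its facet $\{x_0=-1\}$. Arrange that the passage led from $\{x_1=-1\}$ to $\{x_1=1\}$. Route $\gamma$ through the facets $\{x_1=-1\}$, $\{x_2=-1\}$, $\{x_3=-1\}$, $\{x_1=1\}$. The four reflections act on the first four coordinates by
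\[
(-1,-1,a,b)\mapsto(a,-1,-1,b)\mapsto(a,b,-1,-1)\mapsto(a,1,-b,-1)\mapsto(-1,1,-b,a)
\]
and fix the others. So the holonomy changes by a quarter-turn in a coordinate plane of our choice. Such quarter-turns generate the orientation-preserving symmetries of the $(d-1)$-cube. After $O_d(1)$ such insertions, each followed by straightening, $\gamma$ is straight and has trivial holonomy.

\medskip
{\bf Surgery.}
Let $r$ be the number of facets of the new gallery. Triviality of the holonomy means that the gallery is the image of a cellular map $\partial Q_r\times I^{d-1}\to Y$. Here $r$ is even because the graph of $Y$ is bipartite. The map is injective on the interior of this solid torus. Remove the image of the interior and attach $Q_r\times\partial I^{d-1}$ along the map of the boundary.

Topologically this is a surgery on the core loop. Indeed, the collar of $Q_r$ gives a collar of the boundary of the solid torus, and inside it an embedded $S^1\times D^{d-1}$ is replaced by $D^2\times S^{d-2}$. The colouring and the orientation extend.

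We check \eqref{eq:test}. Every diagonal of a new face contains a new vertex. Diagonals with two new ends are distinct because $Q_r\times\partial I^{d-1}$ is a cube complex. The old vertices that share a face with a given new vertex come from two consecutive cubes of the solid torus. These cubes map to facets of $Y$ that meet exactly in a ridge, so their union is embedded. Hence diagonals with one new end are distinct as well.

The whole operation adds at most $C_1$ vertices per facet of the original $\gamma$, for some $C_1=C_1(d)$. Other galleries can be rerouted locally. For each cube of the solid torus, the $2(d-1)$ collar cubes along its sides are connected by galleries, since $d\geq3$. They contain all its side ridges, and are adjacent to the collar cubes of its two neighbours. Taking the insertions into account and enlarging $C_1$, we get the following. Each facet of the original $\gamma$ is replaced by its own set of at most $C_1$ new facets, connected by galleries. This set contains every ridge of the facet not crossed by $\gamma$, and is adjacent to the sets replacing the previous and the next facet.

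\medskip
{\bf Induction.}
We go through $j=1,\dots,J$, performing a surgery in $X_J$ whenever $\gamma_j$ is given. We shorten $\gamma_j$ so that its facets are distinct, close it up across the identified ends of $R_j$ and $R'_j$, apply the operation above, and reroute the later galleries. All the resulting complexes are cube complexes.

The surgeries avoid the zipped rows, and the first $j$ of them involve only adjacencies that are already present in $X_j$. So they can equally be performed in $X_j$, before the remaining zips. Let $X'_j$ be the result. For $i>j$, the rerouted $\gamma_i$ still uses only adjacencies present before the $i$th zip.

We claim that $X'_j$ is a disjoint union of PL spheres. Assume this for $X'_{j-1}$. If $R_j$ and $R'_j$ lie in different components, the zip is a connected sum. Otherwise, view their component as the boundary of a $(d+1)$-ball. The zip corresponds to attaching a $1$-handle to this ball, and the surgery to attaching a $2$-handle along the closed-up $\gamma_j$. This loop crosses the belt sphere $\partial R_j$ of the $1$-handle transversally and exactly once. So the two handles cancel \cite[Chapter 6]{rs}, and the boundary is again a PL sphere. This proves the claim. Since $X_J$ is connected, $X'_J$ is a single sphere, and it contains all facets with $\kappa=0$.

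Finally, put $C=2C_1$ and consider the sum of $C^{\kappa(\phi)}$ over the facets with $\kappa(\phi)>0$, where $\kappa$ counts the galleries not yet processed. A surgery replaces a facet lying on $\kappa\geq1$ galleries by at most $C_1$ facets lying on at most $\kappa-1$ galleries each, and adds at most $C_1$ vertices for it. As $C_1C^{\kappa-1}+C_1\leq C^\kappa$, the number of vertices plus this sum never increases. This gives the stated bound. \qed

\end{document}
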